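\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\xx}{\mathbf x}
\newcommand{\rr}{\mathbf r}
\newcommand{\qq}{\mathbf q}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hmax}{H_{\mathtt{max}}}

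\begin{document}
\title{The Duffin--Schaeffer theorem for arbitrary height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a zero--full law, for Lebesgue measure and for Hausdorff measures, for simultaneous approximation with respect to every height function on $\Q^d$ that depends only on the denominators of the coordinates. Neither the height nor the approximating function is assumed to be monotonic. The set of approximable points is null if it has a cheap cover of a specific arithmetic kind, and it has full measure otherwise. We also compute the whole dimension spectrum of the exponent of irrationality for the height given by the largest denominator. When $d\geq3$ this spectrum jumps from $d-1$ to $d$ at the generic exponent. The results answer the questions of Fishman and Simmons on analogues of the theorems of Khinchin and Jarn\'ik--Besicovitch and, apart from two borderline exponents, their dimension question of Jarn\'ik--Schmidt type.
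\end{abstract}
\maketitle

Let $d\geq1$. Write each $\rr\in\Q^d$ as $(p_1/q_1,\ldots,p_d/q_d)$ with every fraction in lowest terms, and put $\qq(\rr)=(q_1,\ldots,q_d)$. Following Fishman and Simmons \cite{FS}, we associate to any $\Theta:\N^d\to\N$ the \emph{height function} $H_\Theta(\rr)=\Theta(\qq(\rr))$. The classical theory is the case $\Theta=\mathtt{lcm}$. In \cite{FS} the functions $\mathtt{max}$, $\mathtt{min}$ and $\mathtt{prod}$ were studied, with the aim of finding the rates of approximation that hold at every point. That paper closes by asking for the corresponding metric theory. Hussain \cite{Hussain} has since found, for these three heights, the almost sure exponent and the dimension of the set of points approximable at a given power rate.

In dimension one the metric theory is complete. Koukoulopoulos and Maynard \cite{KM} proved the Duffin--Schaeffer conjecture, and the mass transference principle of Beresnevich and Velani \cite{BV} extends their theorem to Hausdorff measures. In higher dimensions, results without monotonicity include those of Pollington and Vaughan \cite{PV} for simultaneous approximation, and of Fr\"uhwirth and Hauke \cite{FH} and Hauke-Treuer and Ram\'irez \cite{HR} for multiplicative approximation. Hausdorff measure laws for rectangular targets have been obtained, under additional hypotheses, by Wang and Wu \cite{WW} and by He \cite{He2}. In these theorems on rational approximation, a single denominator serves all the coordinates.

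A general height raises two new difficulties. First, different tuples of denominators may share some of their entries. The corresponding events are then strongly correlated, and the sum of their measures is the wrong series to look at. Second, the mass transference principle no longer gives the right answer for Hausdorff measures. The purpose of this paper is to overcome both difficulties, for all heights at once.

\medskip
{\bf Convention 1.} We work on $\T^d=\R^d/\mathbb Z^d$, identified with $[0,1)^d$, with the max norm and Lebesgue measure $\lambda$. Dyadic cubes are half-open, and those of side $2^{-k}$ have \emph{level} $k$. We write $[d]=\{1,\ldots,d\}$.

{\bf Convention 2.} Monotonicity is meant in the weak sense. A \emph{dimension function} is a continuous increasing $f:(0,1]\to(0,\infty)$ such that $f(0+)=0$ and $r^{-d}f(r)$ is decreasing. Hausdorff measure $\HH^f$ and content $\HH^f_\infty$ are defined using cubes, a cube $Q$ of side $r$ having \emph{cost} $f(Q)=f(r)$. A set $W$ is \emph{$f$-null} if $\HH^f(W)=0$, and \emph{$f$-full} if $\HH^f(W\cap V)=\HH^f(V)$ for all open $V$. For $f(r)=r^d$ these are the usual notions for Lebesgue measure.

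{\bf Convention 3.} $A\lesssim B$ means $A\leq CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. Until the end of Section \ref{secmain} the constant $C$ depends only on $d$. Afterwards it may also depend on $f$ and on fixed exponents. Nested proofs end with $\triangleleft$.

\section{Main results}

\subsection{A zero--full law for every height}
A height $H_\Theta$ and an approximating function $\psi$ enter the problem only through $\Psi=\psi\circ\Theta$. So let $\Psi:\N^d\to[0,1]$ be arbitrary, and let $W(\Psi)$ be the set of $\xx\in\T^d$ for which
\[
\|\xx-\rr\|<\Psi(\qq(\rr))
\]
has solutions $\rr\in\Q^d$ with $\min_i q_i$ arbitrarily large.

One way to cover $W(\Psi)$ is to forget some coordinates of $\rr$, and perhaps to enlarge the radius, so that one piece of the cover serves many tuples $\qq$. The next definition records the price of doing so.

\begin{definition}
A \emph{majorant} of $\Psi$ is a family of functions $\Psi_I:\N^I\to[0,1]$, indexed by the nonempty sets $I\subset[d]$, such that
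\[
\Psi(\qq)\leq\max_I\Psi_I\big((q_i)_{i\in I}\big)\quad\text{for all }\qq\in\N^d.
\]
Its \emph{$f$-cost} is
\[
\sum_I\sum_{\qq\in\N^I}\varphi(\qq)\,\Psi_I(\qq)^{|I|-d}f\big(\Psi_I(\qq)\big).
\]
Here $\varphi(\qq)=\prod_{i\in I}\varphi(q_i)$, $\varphi$ is Euler's function, and terms with $\Psi_I(\qq)=0$ are omitted.
\end{definition}

Our first theorem says that such covers are the only obstruction to full measure.

\begin{theorem}[Duffin--Schaeffer theorem for arbitrary heights]\label{thmheights}
Let $\Psi:\N^d\to[0,1]$ be any function and let $f$ be any dimension function. If $\Psi$ has a majorant of finite $f$-cost, then $W(\Psi)$ is $f$-null. Otherwise $W(\Psi)$ is $f$-full.
\end{theorem}

For $d=1$ the criterion is the convergence of $\sum_q\varphi(q)f(\Psi(q))$, as in \cite{KM,BV}. We do not give a new proof of that case, since a quantitative form of it is our main arithmetic input.

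\begin{remark}
The questions in \cite[\S7]{FS} are phrased in terms of
\[
C_{H,\psi}(\xx)=\liminf_{\rr\to\xx}\frac{\|\xx-\rr\|}{\psi(H(\rr))}\cdot
\]
Let $\psi:\N\to(0,1]$ and $\Psi=\psi\circ\Theta$. Among points with no rational coordinate we have
\[
\bigcap_nW(\Psi/n)\subset\{C_{H_\Theta,\psi}=0\}\subset\{C_{H_\Theta,\psi}<\infty\}\subset\bigcup_nW(\min(1,n\Psi)).
\]
Multiplying $\Psi$ by a constant does not affect the criterion. By Theorem \ref{thmboxes}(ii) below, the two middle sets are therefore both null or both full among such points, as the criterion dictates. This answers the first two questions of \cite{FS}, with no hypothesis on $\Theta$ or $\psi$. Approximations that agree with a rational coordinate of $\xx$ give the same problem in a lower dimension.
\end{remark}

For the three heights of \cite{FS} the criterion reduces to a single series. Put
\[
f_1(r)=\min_{r\leq\rho\leq1}\rho^{1-d}f(\rho).
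\]

\begin{theorem}\label{thmseries}
Let $\psi:\N\to(0,1]$. The set $W(\psi\circ\Theta)$ is $f$-null or $f$-full according as the following series converges or diverges.
\begin{itemize}
\item[(i)] For $\Theta=\mathtt{min}$: \ $\sum_q\varphi(q)f_1(\psi(q))$.
\item[(ii)] For $\Theta=\mathtt{max}$: \ $\sum_q\varphi(q)\min\big(q^{2d-2}f(\psi(q)),\,f_1(\psi(q))\big)$.
\item[(iii)] For $\Theta=\mathtt{prod}$, when $\psi$ is decreasing and $f(r)=r^s$ with $0<s\leq d$:
\[
\sum_q q\,\psi(q)^s\log^{d-1}\big(2+q^{-2}\psi(q)^{-d}\big).
\]
\end{itemize}
\end{theorem}

\begin{example}
Let $d\geq2$, $\Theta=\mathtt{prod}$, and $\psi(q)^d=q^{-2}(\log q)^{-1}(\log\log q)^{-a}$ for large $q$. The naive series $\sum_\qq\varphi(\qq)\psi(q_1\cdots q_d)^d$ diverges for every $a$. However, $W(\psi\circ\Theta)$ has full Lebesgue measure if and only if $a\leq d$.
\end{example}

\subsection{A more general result}
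The proof allows a different radius in each coordinate, and it also determines Hausdorff content. Let $P_q\subset\T$ be the set of the $\varphi(q)$ reduced fractions with denominator $q$.

\begin{definition}
A \emph{box} $B$ consists of a nonempty set $I\subset[d]$ and, for each $i\in I$, a denominator $q_i\in\N$ and a radius $\delta_i\in(0,1]$. It is \emph{complete} if $I=[d]$. With $\delta=\min_{i\in I}\delta_i$, we put
\[
A(B)=\{\xx:\dist(x_i,P_{q_i})<\delta_i\text{ for all }i\in I\},\qquad
c_f(B)=\frac{f(\delta)}{\delta^d}\prod_{i\in I}\varphi(q_i)\delta_i,
\]
and we call $c_f(B)$ the \emph{cost} of $B$. A box $B'$ \emph{dominates} $B$ if $I'\subset I$, and $q_i'=q_i$ and $\delta_i'\geq\delta_i$ for all $i\in I'$.

Let $\FF$ be a family of complete boxes. We let $\Sigma_f(\FF)$ be the infimum of $\sum_{B'\in\GG}c_f(B')$ over the countable families $\GG$ such that every member of $\FF$ is dominated by a member of $\GG$. Finally, $\FF_N$ consists of the boxes of $\FF$ whose denominators are all at least $N$, and
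\[
A(\FF)=\bigcup_{B\in\FF}A(B),\qquad W(\FF)=\bigcap_NA(\FF_N).
\]
\end{definition}

\begin{theorem}\label{thmboxes}
Let $\FF$ be any family of complete boxes and let $f$ be any dimension function.
\begin{itemize}
\item[(i)] We have $\HH^f_\infty(A(\FF))\asymp\min\big(f(1),\Sigma_f(\FF)\big)$, with constants depending only on $d$.
\item[(ii)] If $\Sigma_f(\FF)<\infty$ then $W(\FF)$ is $f$-null. If $\Sigma_f(\FF)=\infty$ then $W(\FF)$ is $f$-full. Any countable intersection of sets of the latter kind is $f$-full, even after all points with a rational coordinate are removed.
\end{itemize}
\end{theorem}

When the coordinates share a denominator, this becomes a Borel--Cantelli lemma for Hausdorff content.

\begin{corollary}\label{corcommon}
For each $q$, let $A_q$ be any union of sets $A(B)$, where the $B$ are complete boxes with all denominators equal to $q$. Then $\limsup_qA_q$ is $f$-null or $f$-full according as $\sum_q\HH^f_\infty(A_q)$ converges or diverges.
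\end{corollary}

The Lebesgue dichotomies of \cite{PV} and \cite{FH} correspond to cubical and hyperbolic targets.

\subsection{The spectrum of the exponent of irrationality}
For $\xx\notin\Q^d$ let
\[
\omega(\xx)=\limsup_{\rr\to\xx}\frac{-\log\|\xx-\rr\|}{\log\Hmax(\rr)}\cdot
\]
Almost every point has $\omega=2$. The surprise in \cite{FS} is that for $d\geq3$ the smallest value of $\omega$ is
\[
\alpha_d=d(d-1)^{-(d-1)/d}<2.
\]
We determine how many points take each value. For $\alpha_d\leq\alpha<2$, the set
\[
\Gamma(\alpha)=\{\gamma>1:\gamma+\gamma^{1-d}\leq\alpha\}
\]
is a nonempty compact subinterval of $(1,\alpha)$. It is empty when $\alpha<\alpha_d$. Put
\begin{equation}\label{kappa}
\kappa(\alpha,\gamma)=\frac{\gamma(2\gamma-\alpha)}{\alpha(\gamma-1)}+\sum_{j\geq1}\Big(1-\frac{2\gamma^j(\alpha-\gamma)}{\alpha}\Big)_+,\qquad
\kappa(\alpha)=\min_{\gamma\in\Gamma(\alpha)}\kappa(\alpha,\gamma).
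\end{equation}
For $\gamma\in\Gamma(\alpha)$ the terms with $j\geq d-1$ vanish.

\begin{theorem}\label{thmspectrum}
Suppose that $d\geq3$. Then
\[
\dim_H\{\xx:\omega(\xx)=\alpha\}=\begin{cases}d-\kappa(\alpha)&\text{if }\alpha_d\leq\alpha<2,\\ 2d/\alpha&\text{if }\alpha\geq2.\end{cases}
\]
In the first range the set $\{\omega\leq\alpha\}$ has the same dimension. As $\alpha\uparrow2$,
\[
d-\kappa(\alpha)=d-1-\sqrt{2(2-\alpha)}+O(2-\alpha).
\]
\end{theorem}

For example, the worst approximable points of $\R^3$ form a set of dimension $1.224\ldots$. The new part of the theorem is the range $\alpha<2$; for the other range compare \cite{Hussain}.

\begin{remark}
Suppose that $-\log\psi(q)/\log q\to\alpha$. Then $\{C_{\Hmax,\psi}>0\}$ lies between $\{\omega<\alpha\}$ and $\{\omega\leq\alpha\}$. Since $\kappa$ is continuous, this set has dimension $d-\kappa(\alpha)$ when $\alpha_d<\alpha<2$. It is empty when $\alpha<\alpha_d$ and has full measure when $\alpha>2$. This answers the dimension part of the third question of \cite{FS}, except for the finer behavior at $\alpha=\alpha_d$ and $\alpha=2$, which we do not treat. For $\mathtt{min}$ and $\mathtt{prod}$, and for $\mathtt{max}$ with $d\leq2$, the results of \cite{FS} already show that for a Hardy $L$-function $\psi$ the set is either empty or contains all tuples of badly approximable numbers.
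\end{remark}

\subsection{Techniques}
Given an efficient cover of $A(\FF)$ by cubes, we turn it into a dominating family of boxes, one coordinate at a time. In a single coordinate, the cover is revealed from large scales to small ones. At each scale we must pay for the denominators that have become covered, without knowing the later scales. Lemma \ref{lemrearrange} shows that this can be done at a bounded multiple of the cover's expense \emph{at that same scale}. The rule is independent of $f$, and because it does not look ahead it can be iterated over the coordinates. This lemma is the main new ingredient.

Several ideas are borrowed. The arithmetic input is the variance bound of Koukoulopoulos, Maynard and Yang \cite{KMY}, and a fiberwise use of \cite{KM} already appears in \cite{FH}. The argument with tight sets is standard in submodular optimization \cite{Edmonds}. We localize using Gallagher's maps \cite{Gallagher}, and we pass from content to measure by Falconer's method \cite{Falconer}; see also \cite{He1}. The form of the criterion is reminiscent of the expectation thresholds of Kahn and Kalai \cite{KK}.

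Theorem \ref{thmspectrum} rests on overlapping cusp excursions of the coordinates, as in the work of Cheung \cite{Cheung} and of An, Guan, Marnat and Shi \cite{AGMS} on divergent trajectories. Our ``chains'' are a variant of the data progressions of \cite{FS}, where geometric progressions were found to be extremal for the exponent $\alpha_d$. An averaging argument shows that they are also extremal for dimension.

\subsection{Summary of the paper}
Section \ref{secprelim} contains a second moment bound and two lemmas on Hausdorff content. Section \ref{secrearrange} proves the rearrangement lemma. Theorems \ref{thmheights} and \ref{thmboxes} and Corollary \ref{corcommon} are proved in Section \ref{secmain}, Theorem \ref{thmseries} in Section \ref{secseries}, and Theorem \ref{thmspectrum} in Section \ref{secspectrum}. Section \ref{secopen} lists some questions.

\section{Preliminaries}\label{secprelim}

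\subsection{A second moment bound}
We use two published results.
\begin{itemize}
\item[(A)] \cite[Theorem 2 and the remark after it]{KMY}. Let $\psi:\N\to[0,1/2]$. Let $N(x)$ count the reduced fractions $p/q$ with $q\leq Q$ and $|x-p/q|<\psi(q)/q$, and let $M=2\sum_{q\leq Q}\varphi(q)\psi(q)/q$. Then $\int_0^1(N-M)^2\leq M+O_\epsilon(M^{1+\epsilon})$ for every $\epsilon>0$. The implied constant depends only on $\epsilon$.
\item[(B)] \cite[Theorem 14.2]{Kouk}. If $F\geq0$ is multiplicative and bounded by the divisor function, then $\sum_{a\leq M}F(a)\lesssim M\exp\sum_{p\leq M}(F(p)-1)/p$ for $M\geq1$.
\end{itemize}

\begin{proposition}\label{propmoment}
Let $(\delta_q)$ be a finitely supported sequence in $[0,1]$. Put
\[
m=\sum_q\varphi(q)\delta_q,\qquad n(x)=\#\{(q,r):r\in P_q,\ \dist(x,r)<\delta_q\}.
\]
Then $\int_\T n^2\lesssim m+m^2$, with an absolute constant.
\end{proposition}
\begin{proof}
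By Minkowski's inequality we may treat separately the $q$ with $\delta_q\leq1/(2q)$ and those with $\delta_q>1/(2q)$. The first case follows from (A) with $\epsilon=1$.

In the second case we follow \cite{PV}. Fix $q,q'$ and let $\delta=2\max(\delta_q,\delta_{q'})$, so that $\delta\geq1/\min(q,q')$. A pair $(r,r')\in P_q\times P_{q'}$ contributes at most $2\min(\delta_q,\delta_{q'})$ to the integral, and it contributes nothing unless $\dist(r,r')<\delta$. The pairs with $r=r'$ contribute at most $2m$ in all. So it suffices to show that there are $\lesssim\delta\varphi(q)\varphi(q')$ pairs with $0<\dist(r,r')<\delta$.

Let $L=\operatorname{lcm}(q,q')$, and let $R(a)=R(-a)$ count the pairs with $r-r'=a/L$ in $\T$. By the Chinese remainder theorem, $R(a)$ is a product of local factors. Let $e,e'$ be the exponents of a prime $p$ in $q,q'$. If $e\neq e'$, the factor is $\varphi(p^{\min(e,e')})$ when $p\nmid a$, and zero otherwise. If $e=e'\geq1$, it is $\varphi(p^e)$ when $p\mid a$, and at most $\varphi(p^e)(1-1/p)$ otherwise. Let $U$ be the set of primes with $e\neq e'$. Then
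\[
R(a)\leq\frac{\varphi(q)\varphi(q')}{L}\,F(a)\prod_{p\in U}\Big(1-\frac1p\Big)^{-1},
\]
where $F$ is multiplicative, with $F(p^j)=0$ for $p\in U$ and $F(p^j)=p/(p-1)$ for $p\notin U$. Every prime of $U$ divides $L/q$ or $L/q'$, and so is at most $\delta L$. Hence (B) gives $\sum_{1\leq a\leq\delta L}R(a)\lesssim\delta\varphi(q)\varphi(q')$.
\end{proof}

\subsection{Lemmas concerning Hausdorff content}
Let $\MM(E)$ be the infimum of the total costs of covers of $E$ by dyadic cubes. Then $\MM\asymp\HH^f_\infty$. Since $r^{-d}f(r)$ is decreasing,
\begin{equation}\label{aecover}
\sum_nf(Q_n)\geq f(Q)\quad\text{if the subcubes $Q_n$ cover almost all of }Q.
\end{equation}
Call an open set $E$ \emph{large} if $\MM(E\cap Q)=f(Q)$ for every dyadic cube $Q$. By \eqref{aecover}, open sets of full Lebesgue measure are large.

For any set $E$, the function $\mu(Q)=\MM(E\cap Q)$ satisfies
\begin{equation}\label{recursion}
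\mu(Q)=\min\Big(f(Q),\sum_{Q'\text{ a child of }Q}\mu(Q')\Big).
\end{equation}
Given any nonnegative solution $\mu$ of \eqref{recursion}, call $Q$ \emph{saturated} if $\mu(Q)=f(Q)$. Iterating \eqref{recursion} shows that
\begin{equation}\label{saturated}
\text{the maximal saturated subcubes of $Q$ have total cost at most }\mu(Q).
\end{equation}

\begin{lemma}\label{lemlarge}
Let $E$ be open and let $\eta>0$. Suppose that there is no dyadic cube $Q$ for which $E\cap Q$ can be covered by dyadic cubes of finite total cost and of total volume at most $\eta\lambda(Q)$. Then $E$ is large.
\end{lemma}
\begin{proof}
Take $\mu(Q)=\MM(E\cap Q)$. Every dyadic cube contained in $E$ is saturated. Fix a dyadic cube $Q_0$, and let $U$ be the union of its saturated subcubes. If $\lambda(U)<\lambda(Q_0)$, the density theorem gives a dyadic $Q\subset Q_0$ with $\lambda(U\cap Q)\leq\eta\lambda(Q)$. By \eqref{saturated}, the maximal saturated subcubes of $Q$ then form a forbidden cover of $E\cap Q$. So $\lambda(U)=\lambda(Q_0)$, and \eqref{aecover} and \eqref{saturated} give $\mu(Q_0)\geq f(Q_0)$.
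\end{proof}

The next lemma is essentially Falconer's \cite{Falconer}. We include a proof because we need it for $f$ itself, rather than for slightly larger dimension functions.

\begin{lemma}\label{lemfull}
If $E_1,E_2,\ldots$ are large open sets, then $G=\bigcap_nE_n$ is $f$-full.
\end{lemma}
\begin{proof}
We make two observations. First, if $E$ is large and $V$ is a union of dyadic cubes, then $\MM(E\cap V)=\MM(V)$. Indeed, take a dyadic cover of $E\cap V$ and a maximal dyadic cube $R\subset V$. Either $R$ lies in a member of the cover, or the members inside $R$ cost at least $f(R)$ and may be replaced by $R$. In particular, a finite union of dyadic cubes has the same content as its interior.

Second, let $V$ be open, and let $V_m$ be the union of the cubes of level $m$ whose closures lie in $V$. Then $\MM(V_m)\to\MM(V)$. Indeed, $\mu(Q)=\lim_m\MM(V_m\cap Q)$ satisfies \eqref{recursion} and its saturated cubes cover $V$, so \eqref{saturated} applies.

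Now fix a dyadic cube $Q=F_0$. The two observations let us choose, recursively, finite unions $F_n$ of dyadic cubes such that
\[
\overline{F_n}\subset E_n\cap\operatorname{int}F_{n-1},\qquad\MM(F_n)>f(Q)/2.
\]
Any open cover of the compact set $\bigcap_n\overline{F_n}\subset G\cap Q$ covers some $F_n$. Hence $\HH^f(G\cap Q)\gtrsim f(Q)$. If $r^{-d}f(r)$ is unbounded, we sum over the small cubes in a nonempty open set $V$ and get $\HH^f(G\cap V)=\infty$. Otherwise $\HH^f$ is a multiple of $\lambda$, and the density theorem gives $\lambda(G)=1$.
\end{proof}

\section{The rearrangement lemma}\label{secrearrange}

In this section we compare the circle with a model space in which different denominators do not interact. Fix a finite set $\mathcal Q\subset\N$ and let $X=\mathcal Q\times\{0,1,2,\ldots\}$. Let $D_j(r)$ be the dyadic interval of level $j$ containing $r$. For $v=(q,j)\in X$ put
\[
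w(v)=\varphi(q)2^{-j-1},\qquad\sigma_v=\sum_{r\in P_q}\mathbf 1_{D_j(r)\setminus D_{j+1}(r)}.
\]
We regard $w$ as a measure on $X$. For $S\subset X$ we write $\sigma_S=\sum_{v\in S}\sigma_v$, so that $\int\sigma_S=w(S)$. Apply Proposition \ref{propmoment} with $\delta_q=2^{-j}$, where $j$ is least such that $(q,j)\in S$. Then $\sigma_S\leq n$ and $m\leq2w(S)$. So there is an absolute constant $K\geq1$ such that
\begin{equation}\label{moment}
\int\sigma_S^2\leq K\big(w(S)+w(S)^2\big)\quad\text{for all }S\subset X.
\end{equation}
Adjoin a point $*$ with $w(*)=1$, and write $X^*=X\cup\{*\}$. This point will stand for a forgotten coordinate.

\begin{definition}
The \emph{$k$-cells} of $\T$ are the dyadic intervals of level $k$. The $k$-cells of $X^*$ are $\{*\}$, the singletons $\{(q,j)\}$ with $j<k$, and the \emph{tails} $\{(q,j):j\geq k\}$. A \emph{process} on a product of copies of $\T$ and $X^*$ is a sequence of functions
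\[
0=u_{-1}\leq u_0\leq u_1\leq\cdots\leq1
\]
such that $u_k$ is constant on each product of $k$-cells.
\end{definition}

If $S\subset X$ is a union of $k$-cells, then $\sigma_S$ is almost everywhere constant on each $k$-cell of $\T$.

\begin{lemma}\label{lemrearrange}
Let $0<\eta<1/2$ and $C=2K/\eta$. To each process $(u_k)$ on $\T$ one can assign a process $(h_k)$ on $X^*$, with $h_k$ depending only on $u_0,\ldots,u_k$, such that for all $k\geq0$:
\begin{itemize}
\item[(a)] $h_k(*)\leq C\int u_k$;
\item[(b)] $\int(h_k-h_{k-1})\,dw\leq2C\int(u_k-u_{k-1})$;
\item[(c)] $h_k(*)+h_k(v)\geq w(v)^{-1}\int u_k\sigma_v-2\eta$ for all $v=(q,j)$ with $j<k$.
\end{itemize}
\end{lemma}
\begin{proof}
We may ignore the requirement $h_k\leq1$, since replacing $h_k$ by $\min(1,h_k)$ preserves (a)--(c). Let $h_k(*)=t_k=C\int u_k$. For $S\subset X$ put
\[
\Delta_k(S)=(1-2\eta-t_k)w(S)-\int(1-u_k)\min(C,\sigma_S).
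\]
We need three properties of this function. Since $y\mapsto\min(C,y)$ is concave,
\begin{equation}\label{supermodular}
\Delta_k(S\cup S')+\Delta_k(S\cap S')\geq\Delta_k(S)+\Delta_k(S').
\end{equation}
Directly from the definition,
\begin{equation}\label{increment}
\Delta_k(S)\leq\Delta_{k-1}(S)+t_k-t_{k-1}.
\end{equation}
If $w(S)\leq4$, then \eqref{moment} and the inequality $\min(C,y)\geq y-y^2/(4C)$ give $\int\min(C,\sigma_S)\geq(1-\eta)w(S)$. Hence $\Delta_k(S)\leq-\eta w(S)+t_k(1-w(S))$, and so
\begin{equation}\label{bigsets}
\Delta_{-1}(S)\leq0\ \text{ if }w(S)\leq4,\qquad\Delta_k(S)<0\ \text{ if }1\leq w(S)\leq4.
\end{equation}

Call $S\subset X$ \emph{$k$-admissible} if it is a union of $k$-cells and $w(S)\leq2$. Starting from $h_{-1}=0$, we construct $h_k$ on $X$ so that
\begin{equation}\label{invariant}
\int_Sh_k\,dw\geq\Delta_k(S)\quad\text{for all $k$-admissible }S.
\end{equation}
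Suppose that $h_{k-1}$ has been constructed. The key point is that its property survives the refinement of the cells.

\begin{claim}\label{claimrefine}
For all $k$-admissible $S$ we have $\int_Sh_{k-1}\,dw\geq\Delta_{k-1}(S)$.
\end{claim}
\begin{subproof}
For $k=0$ this follows from \eqref{bigsets}. For $k\geq1$, let $S_-$ be the union of the $(k-1)$-cells contained in $S$, and let $S_+$ be the union of those that meet $S$. Each tail of level $k-1$ splits into two $k$-cells of equal weight. So $w(S)$ and $\int_Sh_{k-1}\,dw$ are the averages of the corresponding quantities for $S_-$ and $S_+$.

On a dyadic interval of level $k-1$, the functions $u_{k-1}$, $\sigma_{S_-}$ and $\sigma_{S_+}$ are almost everywhere constant. The function $\sigma_S$ lies between the last two, and its mean on the interval is their average. By concavity,
\[
\Delta_{k-1}(S)\leq\tfrac12\big(\Delta_{k-1}(S_-)+\Delta_{k-1}(S_+)\big).
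\]
Finally, $w(S_\pm)\leq4$. So $\int_{S_\pm}h_{k-1}\,dw\geq\Delta_{k-1}(S_\pm)$, either by \eqref{invariant} for $k-1$ or by \eqref{bigsets}.
\end{subproof}

Among the functions $h_k\geq h_{k-1}$ on $X$ that are constant on $k$-cells and satisfy \eqref{invariant}, choose one with the least integral. This is a feasible linear program in finitely many variables. We break ties by a fixed rule, say lexicographically, so that $h_k$ depends only on $u_0,\ldots,u_k$.

Call a $k$-admissible set \emph{tight} if equality holds in \eqref{invariant}. The empty set is tight. A tight set has $\Delta_k(S)\geq0$, so $w(S)<1$ by \eqref{bigsets}. The union of two tight sets is therefore admissible, and it is tight by \eqref{supermodular} and \eqref{invariant}. It follows that the union $S_0$ of all tight sets is tight. By minimality, $h_k=h_{k-1}$ outside $S_0$. Claim \ref{claimrefine} and \eqref{increment} now give
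\[
\int_X(h_k-h_{k-1})\,dw=\Delta_k(S_0)-\int_{S_0}h_{k-1}\,dw\leq\Delta_k(S_0)-\Delta_{k-1}(S_0)\leq t_k-t_{k-1}.
\]
This proves (b), and (a) holds by definition.

If $w(v)\leq2$, then (c) follows from \eqref{invariant} with $S=\{v\}$, because $\min(C,\sigma_v)\leq\sigma_v$. If $w(v)>2$, then \eqref{moment} and the Cauchy--Schwarz inequality give
\[
w(v)^{-1}\int u_k\sigma_v\leq\Big(2K\int u_k\Big)^{1/2}=(\eta t_k)^{1/2}\leq\eta+t_k.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thmheights} and \ref{thmboxes} and Corollary \ref{corcommon}}\label{secmain}

\subsection{From cubes to boxes}

\begin{proposition}\label{propcover}
There is a constant $\eta_0>0$, depending only on $d$, with the following property. If $A(\FF)$ is covered by dyadic cubes $Q_n$ with $\sum_n\lambda(Q_n)\leq\eta_0$, then $\Sigma_f(\FF)\lesssim\sum_nf(Q_n)$.
\end{proposition}
\begin{proof}
The dominating boxes that we construct will have radii that are powers of $2$. There are countably many such boxes, and only finitely many of them dominate a given $B$. In the compact space of all sets of such boxes, dominating $B$ and having total cost at most a given number are closed conditions. We may therefore assume that $\FF$ is finite.

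Let $\mathcal Q$ be the set of denominators occurring in $\FF$. Put $\eta=2^{-d-3}$, $C=2K/\eta$ and $\eta_0=C^{-d}/4$. Let $u^0_k$ be the indicator function of the union of the $Q_n$ of level at most $k$. This is a process on $\T^d$.

Given a process $u^{s-1}$ on $(X^*)^{s-1}\times\T^{d-s+1}$, apply Lemma \ref{lemrearrange} in the $s$th variable, for each fixed value of the other variables. The output at time $k$ depends only on the input up to time $k$, so it depends on the other variables only through their $k$-cells. We thus obtain a process $u^s$ on $(X^*)^s\times\T^{d-s}$. By (a) and (b) and Fubini's theorem,
\begin{equation}\label{iterated}
u^d_k(*,\ldots,*)\leq C^d\eta_0=\tfrac14,\qquad\int(u^d_k-u^d_{k-1})\leq(2C)^d\int(u^0_k-u^0_{k-1}).
\end{equation}

For $B\in\FF$ let $v_i=(q_i,j_i)$, where $2^{-j_i}\leq\delta_i<2^{1-j_i}$.

\begin{claim}\label{claimcovered}
There exist $k$ and $\xi\in\prod_i\{*,v_i\}$, with $\xi\neq(*,\ldots,*)$, such that $u^d_k(\xi)>\eta$.
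\end{claim}
\begin{subproof}
For $0\leq s\leq d$ let
\[
m_s=\sum_{\xi\in\prod_{i\leq s}\{*,v_i\}}\int u^s_k(\xi,x_{s+1},\ldots,x_d)\prod_{i>s}\frac{\sigma_{v_i}(x_i)}{w(v_i)}\,dx_i.
\]
The probability density $\prod_i\sigma_{v_i}(x_i)/w(v_i)$ vanishes outside $A(B)$. So by monotone convergence we can fix $k>\max_ij_i$ with $m_0\geq3/4$. By (c), $m_s\geq m_{s-1}-2^s\eta$. Hence $m_d\geq1/2$. By \eqref{iterated}, the $2^d-1$ terms of $m_d$ with $\xi\neq(*,\ldots,*)$ add up to at least $1/4$.
\end{subproof}

For $0<t<\eta$, let $\GG_t$ be the set of pairs $(k,a)$ such that $a=a_1\times\cdots\times a_d$ is a product of $k$-cells other than $\{*\}^d$, and $u^d_{k-1}\leq t<u^d_k$ on $a$. Write $g_k=2^{kd}f(2^{-k})$ and $w(a)=\prod_iw(a_i)$. By \eqref{iterated},
\[
\int_0^\eta\sum_{(k,a)\in\GG_t}g_kw(a)\,dt\leq\sum_kg_k\int(u^d_k-u^d_{k-1})\leq(2C)^d\sum_nf(Q_n).
\]
So we can fix $t$ with $\sum_{\GG_t}g_kw(a)\lesssim\sum_nf(Q_n)$.

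To each $(k,a)\in\GG_t$ we attach a box with index set $I=\{i:a_i\neq\{*\}\}$. For $i\in I$, let $(q,j)$ be the element of $a_i$ with least $j$, and use the denominator $q$ and the radius $\delta=\min(1,2^{1-j})$ in coordinate $i$. Then $\delta\geq2^{-k}$ and $\varphi(q)\delta\leq4w(a_i)$. So the box costs at most $4^dg_kw(a)$.

Finally, let $B\in\FF$. The point $\xi$ of Claim \ref{claimcovered} lies in $a$ for some $(k,a)\in\GG_t$, and the attached box dominates $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmboxes}(i)]
If $B'$ dominates $B$ then $A(B)\subset A(B')$. Covering $A(B')$ by cubes whose side is the least radius of $B'$ gives $\HH^f_\infty(A(B'))\lesssim c_f(B')$. This proves the upper bound.

For the lower bound, note that $\lambda(Q)\leq f(Q)/f(1)$. So if $\MM(A(\FF))<\eta_0f(1)$, then Proposition \ref{propcover} applies to all nearly optimal covers, and $\Sigma_f(\FF)\lesssim\MM(A(\FF))$.
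\end{proof}

\subsection{Localization}

\begin{lemma}\label{lemlocal}
Let $\eta=\eta_0/6$. Suppose that for some dyadic cube $Q$, the set $A(\FF)\cap Q$ is covered by dyadic cubes $Q_n$ with $\sum_nf(Q_n)<\infty$ and $\sum_n\lambda(Q_n)\leq\eta\lambda(Q)$. Then $\Sigma_f(\FF)<\infty$.
\end{lemma}
\begin{proof}
For a prime $p$, consider the measure-preserving maps
\[
T_0x=px,\qquad T_1x=px+1/p,\qquad T_2x=x+1/p
\]
of $\T$. Let $\nu(q)$ be $0$, $1$ or $2$ according as $p\nmid q$, $p\,\|\,q$ or $p^2\mid q$. Then $T_{\nu(q)}(P_q)\subset P_q$. The maps $T_0$ and $T_1$ are ergodic. For $T_2$, the ergodic averages of the indicator of an interval converge to a function within $1/p$ of its length.

For $\boldsymbol\nu\in\{0,1,2\}^d$ and $L\in\N$, let $\mathcal T$ be the list of the $L^d$ maps $T_{\nu_1}^{k_1}\times\cdots\times T_{\nu_d}^{k_d}$ with $0\leq k_i<L$. For a set $V$ put
\[
\chi_V=L^{-d}\sum_{T\in\mathcal T}\mathbf 1_V\circ T.
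\]
The function $\chi_Q$ is a product of one-dimensional ergodic averages. So by choosing first $p$ and then $L$ large, we can arrange that $\|\chi_Q-\lambda(Q)\|_1\leq\eta\lambda(Q)$ for every $\boldsymbol\nu$. Since $\Sigma_f$ is subadditive, we may assume that all boxes of $\FF$ have the same type $\boldsymbol\nu=(\nu(q_i))_i$. Let $\FF'$ be obtained from $\FF$ by dividing all radii by $p^L$. Then $T(A(\FF'))\subset A(\FF)$ for all $T\in\mathcal T$.

Let $V=Q_1\cup\cdots\cup Q_N$, where $N$ is large. A point of $A(\FF')$ either lies in $T^{-1}Q_n$ for some $T\in\mathcal T$ and some $n>N$, or satisfies $\chi_Q\leq\chi_V$. In the latter case it lies in
\[
Z=\{\chi_Q\leq\lambda(Q)/2\}\cup\{\chi_V\geq\lambda(Q)/2\}.
\]
By Markov's inequality, $\lambda(Z)\leq4\eta$. As $Z$ is a finite union of rectangles, it is covered by finitely many dyadic cubes of total volume at most $5\eta$.

Each $T^{-1}Q_n$ is covered by $O_{p,L}(1)$ dyadic cubes of the same size as $Q_n$. For $n>N$ these cubes have finite total cost, and their total volume is at most $\eta$ if $N$ is large enough. Proposition \ref{propcover} now gives $\Sigma_f(\FF')<\infty$. Multiplying the radii of a box by $p^L$, and capping them at $1$, multiplies its cost by at most $p^{Ld}$. Hence $\Sigma_f(\FF)<\infty$.
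\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thmboxes}(ii)]
Suppose that $\GG$ is a dominating family of finite cost. A box that dominates a member of $\FF_N$ has all its denominators at least $N$. The total cost of such members of $\GG$ tends to zero as $N\to\infty$. So $\HH^f_\infty(W(\FF))=0$, and $W(\FF)$ is $f$-null.

Suppose now that $\Sigma_f(\FF)=\infty$. The family $\FF\setminus\FF_N$ is dominated by the finitely many boxes with $|I|=1$, denominator less than $N$, and radius $1$. So $\Sigma_f(\FF_N)=\infty$ for every $N$. By Lemmas \ref{lemlocal} and \ref{lemlarge}, each open set $A(\FF_N)$ is large. The complement of a hyperplane $\{x_i=r\}$ is also large. All the assertions now follow from Lemma \ref{lemfull}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmheights}]
For each $\qq$ with $\Psi(\qq)>0$, take the complete box with denominators $\qq$ and all radii equal to $\Psi(\qq)$. This family $\FF$ has $W(\FF)=W(\Psi)$. A majorant of $\Psi$ gives a dominating family of the same cost.

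Conversely, take a dominating family of finite cost. Replace all the radii of each of its boxes by the least one. The family still dominates $\FF$, and the cost does not increase. For $\qq\in\N^I$, let $\Psi_I(\qq)$ be the largest radius occurring with index set $I$ and denominators $\qq$, or $0$ if there is none. The maximum exists because the total cost is finite. This defines a majorant of finite cost, and Theorem \ref{thmboxes}(ii) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corcommon}]
The convergence case is immediate. Write $A_q=A(\FF^q)$ and $\FF=\bigcup_q\FF^q$, so that $W(\FF)=\limsup_qA_q$. No box dominates members of two different families $\FF^q$. Hence
\[
\Sigma_f(\FF)=\sum_q\Sigma_f(\FF^q)\gtrsim\sum_q\HH^f_\infty(A_q),
\]
and the divergence case follows from Theorem \ref{thmboxes}(ii).
\end{proof}

\section{Proof of Theorem \ref{thmseries}}\label{secseries}

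Write $(I,\qq,\rho)$ for the box whose radii all equal $\rho$. Its cost is $\varphi(\qq)\rho^{|I|-d}f(\rho)$. To show that no majorant has finite cost, it suffices to assign masses to some of the boxes $([d],\qq,\Psi(\qq))$, or to smaller boxes, so that
\begin{equation}\label{mass}
\begin{gathered}
\text{the total mass is infinite, and}\\
\text{each $(I,\qq,\rho)$ dominates boxes of total mass }\lesssim\varphi(\qq)\rho^{|I|-d}f(\rho).
\end{gathered}
\end{equation}
We use the estimate $\sum_{Q/2<q\leq Q}\varphi(q)\asymp Q^2$ throughout.

\begin{proof}[Proof of \textup{(i)}]
The tuples with minimum $q$ are dominated by the $d$ boxes $(\{i\},q,\rho)$, for any $\rho\geq\psi(q)$. This gives the convergence case.

Conversely, take a majorant of finite cost and fix $q$. Only finitely many pairs $(I,\qq)$ have $\Psi_I(\qq)\geq\psi(q)$. Considering the tuple $(q,q',\ldots,q')$ with $q'$ large, we see that $\Psi_{\{1\}}(q)\geq\psi(q)$. So the series converges.
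\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
The tuples with maximum $q$ may be dominated either by their own complete boxes or by $d$ boxes $(\{i\},q,\rho)$. The cheaper option costs at most $d$ times the $q$th term of the series. This gives the convergence case.

Suppose that the series diverges. Decrease its terms to numbers $y_q$ whose sum still diverges, but is at most $1$ over each block $2^n\leq q<2^{n+1}$. Give the tuple $(q,q_2,\ldots,q_d)$, where $q/2<q_i\leq q$, the mass $y_q\prod_{i\geq2}\varphi(q_i)q^{-2}$. The total mass is infinite. Consider a box $(I,\qq,\rho)$ that dominates some of these tuples.

If $1\in I$, then $q$ is determined and $\psi(q)\leq\rho$. Hence
\[
y_q\leq\varphi(q)\min\big(1,(q^2\rho)^{d-1}\big)\rho^{1-d}f(\rho)\leq\varphi(q)(q^2\rho)^{|I|-1}\rho^{1-d}f(\rho).
\]
The mass dominated is $\lesssim y_q\prod_{i\in I\setminus\{1\}}\varphi(q_i)q^{-2}$, so \eqref{mass} holds.

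If $1\notin I$, let $Q$ be one of the denominators of the box. Only those $q$ with $Q\leq q<2Q$ and $\psi(q)\leq\rho$ contribute. The sum of their $y_q$ is
\[
\lesssim\min\big(1,Q^{2d}f(\rho)\big)\lesssim(Q^2\rho)^{|I|}\rho^{-d}f(\rho).
\]
The mass dominated is $\lesssim\varphi(\qq)Q^{-2|I|}$ times this sum, so \eqref{mass} holds again.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Put
\[
\rho_n=\psi(2^n),\qquad t_n=4^n\rho_n^d,\qquad L_n=\log(2+1/t_n),\qquad y_n=4^n\rho_n^sL_n^{d-1}.
\]
Up to a bounded factor, $y_n$ is an increasing function of $\rho_n$. By condensation, the series converges if and only if $\sum_ny_n$ does.

\emph{Convergence.} Consider the tuples with $2^n\leq q_1\cdots q_d<2^{n+1}$, for large $n$. Their radii are at most $\rho_n$. If $s<d$, then $y_n\to0$ forces $L_n\gtrsim n$. So the complete boxes of radius $\rho_n$ cost $\lesssim4^nn^{d-1}\rho_n^s\lesssim y_n$.

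If $s=d$, put $z_i=q_i^2\rho_n$, so that $\prod_iz_i<4t_n<1$. Dominate the tuple by the box of radius $\rho_n$ with $I=\{i:z_i<1\}$. We have $\prod_Iz_i<4t_n$. The boxes with $2^{-l_i-1}\leq z_i<2^{-l_i}$ for $i\in I$ have total cost $\lesssim2^{-\sum l_i}$. Summing over the $l_i\geq0$ with $2^{-\sum l_i}\lesssim t_n$ gives $\lesssim t_nL_n^{d-1}=y_n$.

\emph{Divergence.} Decrease the $\rho_n$, no longer requiring them to be monotonic, so that every $y_n$ is at most a small constant and $\sum_ny_n$ still diverges. Discard the $n$ with $y_n<n^{-2}$, and finitely many others. For the remaining $n$, we have $\rho_n=4^{-n/s+o(n)}$ and $L_n\asymp n$ if $s<d$. If $s=d$, then $t_n$ is small and $t_n\geq n^{-3}$.

For such $n$, call $(n_1,\ldots,n_d)\in\N^d$ \emph{good} if $\sum_in_i=n$ and, for all $i$,
\[
|n_i-n/d|\leq\epsilon n\quad(\text{if }s<d),\qquad\qquad4^{n_i}\rho_n\leq1\quad(\text{if }s=d).
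\]
Here $\epsilon>0$ is small and fixed. In both cases there are $\asymp L_n^{d-1}$ good vectors with sum $n$. For each of them, and each $\qq$ with $2^{n_i-1}<q_i\leq2^{n_i}$, give $([d],\qq,\rho_n)$ the mass $\varphi(\qq)\rho_n^s$. The total mass for a given $n$ is $\asymp y_n$.

The bound in \eqref{mass} is clear for complete boxes. A box $(I,\qq,\rho)$ with $I\neq[d]$ determines $n_i$ for $i\in I$. Let $n_I$ be the sum of these numbers, and let $N_n$ count their good extensions with sum $n$. We must show that
\begin{equation}\label{load}
\sum_{n:\,\rho_n\leq\rho}4^{n-n_I}\rho_n^sN_n\lesssim\rho^{s+|I|-d}.
\end{equation}

If $s<d$, then only $n\asymp n_I$ contribute, and $N_n\lesssim L_n^{d-1}/n$. So the left side is $\lesssim4^{-n_I}$. If $n$ contributes, then $n_I\geq|I|(1/d-\epsilon)n$ and $\rho_n\leq\rho\leq1$. Since $(s+|I|-d)/s<|I|/d$, it follows that $4^{-n_I}\lesssim\rho^{s+|I|-d}$ when $\epsilon$ is small.

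If $s=d$, put $\tau_n=4^{n-n_I}\rho_n^{d-|I|}$. Then $N_n=0$ unless $\tau_n\leq1$, and in that case $N_n\lesssim\log^d(2/\tau_n)$. The $n$th term of \eqref{load} is $\rho_n^{|I|}\tau_nN_n$. As long as $\rho_n$ stays in a given dyadic range, $\tau_n$ is comparable to a fixed multiple of $4^n$, so the sum of $\tau_nN_n$ over such $n$ is bounded. Summing over the dyadic ranges gives \eqref{load}.
\end{proof}

\section{Proof of Theorem \ref{thmspectrum}}\label{secspectrum}

First suppose that $\alpha\geq2$. There are $\lesssim q^{2d-1}$ rationals of height $q$ in $\T^d$, so $\dim_H\{\omega\geq\alpha\}\leq2d/\alpha$. Theorem \ref{thmseries}(ii), with $\psi(q)=q^{-\alpha}$ and $f(r)=r^{2d/\alpha}$, shows that $\{\omega\geq\alpha\}$ has positive $\HH^f$ measure. The set $\{\omega>\alpha\}$ is a countable union of sets of smaller dimension. This proves the formula for $\alpha\geq2$.

From now on $1<\alpha<2$. The function $\kappa(\alpha,\gamma)$ is strictly decreasing in $\alpha$, and the interval $\Gamma(\alpha)$ grows continuously with $\alpha$. So $\kappa$ is continuous and strictly decreasing on $[\alpha_d,2)$.

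\subsection{Chains}

\begin{definition}
An \emph{$\alpha$-chain} is a sequence of triples $(i_k,a_k,b_k)_{k\geq1}$, with $i_k\in[d]$ and $0\leq a_k<b_k$, such that $1\leq b_1<b_2<\cdots$ and
\begin{itemize}
\item[(I)] $a_{k+1}+b_{k+1}\leq\alpha b_k$ for all $k$;
\item[(II)] $b_k\leq a_l$ whenever $k<l$ and $i_k=i_l$.
\end{itemize}
Its \emph{loss function} is $\Lambda(T)=\sum_k\big|[2a_k,a_k+b_k]\cap[0,T]\big|$.
\end{definition}

By (I), $b_{k+1}\leq\alpha b_k$ and $a_k\leq(\alpha-1)b_k$ for $k\geq2$. Two of the indices $i_k,\ldots,i_{k+d}$ coincide, so (II) gives
\begin{equation}\label{growth}
b_k\leq(\alpha-1)b_{k+d}.
\end{equation}

\begin{lemma}\label{lemchain}
If $\omega(\xx)<\alpha$, then there is an $\alpha$-chain such that $e^{a_k}$ and $e^{b_k}$ are the denominators of consecutive convergents of $x_{i_k}$, for every $k$.
\end{lemma}
\begin{proof}
Let $T$ be large, and let $r_i$ be the first convergent of $x_i$ with $|x_i-r_i|<e^{-T}$. Since $\omega(\xx)<\alpha$, some $r_i$ has denominator $e^b$ with $\alpha b>T$. Let $e^a$ be the denominator of the preceding convergent. Its distance from $x_i$ is at least $e^{-T}$ and at most $e^{-a-b}$. Thus $a+b\leq T<\alpha b$. Taking $T=\alpha b_k$ produces the next triple of the chain from the current one. Condition (II) is automatic.
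\end{proof}

\begin{lemma}\label{lemloss}
If an $\alpha$-chain exists, then $\alpha\geq\alpha_d$, and its loss function satisfies $\limsup_{T\to\infty}\Lambda(T)/T\geq\kappa(\alpha)$.
\end{lemma}
\begin{proof}
Let $\gamma=\limsup_kb_k^{1/k}$. By (I) and \eqref{growth}, $1<\gamma\leq\alpha$.

\begin{claim}\label{claimaverage}
If $\sum_{|j|\leq J}c_jb_{k+j}\leq0$ for all large $k$, then $\sum_{|j|\leq J}c_j\gamma^j\leq0$.
\end{claim}
\begin{subproof}
Fix a small $\epsilon>0$, and let $m\to\infty$ through values with $b_m\geq\gamma^me^{-\epsilon m/2}$. Put $w_k=\gamma^{-k}e^{-\epsilon|k-m|}$ and $Z=\sum_kw_kb_k$. Then $e^{-\epsilon m/2}\leq Z<\infty$, so any fixed number of initial terms contribute $o(Z)$. Also $w_k/w_{k+j}=\gamma^j(1+O(\epsilon))$ for $|j|\leq J$. Hence, for fixed $k_0$,
\[
Z^{-1}\sum_{k\geq k_0}w_kb_{k+j}=\gamma^j(1+O(\epsilon))+o(1).
\]
Sum the given inequalities with weights $w_k/Z$. Then let $m\to\infty$, and afterwards $\epsilon\to0$.
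\end{subproof}

By (II), the sets $[a_l,b_l]\cap[0,b_k]$ have total length at most $db_k$. Since $a_l\leq\alpha b_{l-1}-b_l$, for each fixed $J$ and all large $k$ we get
\[
\sum_{l=k-J}^k(2b_l-\alpha b_{l-1})+\sum_{l=k+1}^{k+d-1}(b_k+b_l-\alpha b_{l-1})\leq db_k.
\]
Apply Claim \ref{claimaverage} and let $J\to\infty$. This gives
\[
\frac{2\gamma-\alpha}{\gamma-1}+(d-1)-(\alpha-\gamma)\frac{\gamma^{d-1}-1}{\gamma-1}\leq d,
\]
which simplifies to $(\alpha-\gamma)\gamma^{d-1}\geq1$. So $\gamma\in\Gamma(\alpha)$, and in particular $\alpha\geq\alpha_d$.

Now suppose that $\Lambda(T)\leq cT$ for all large $T$, and take $T=\alpha b_k$. For $2\leq l\leq k+1$, the $l$th interval lies in $[0,T]$ and contributes $b_l-a_l\geq2b_l-\alpha b_{l-1}$ to $\Lambda(T)$. For $l>k+1$ it contributes
\[
\min\big(b_l-a_l,(T-2a_l)_+\big)\geq T-2(\alpha b_{l-1}-b_l).
\]
Let $E$ be the finite set of $j$ for which the $j$th term of the sum in \eqref{kappa} is positive. Then
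\[
\sum_{l=k-J}^{k+1}(2b_l-\alpha b_{l-1})+\sum_{j\in E}\big(\alpha b_k-2\alpha b_{k+j}+2b_{k+j+1}\big)\leq c\alpha b_k.
\]
Applying Claim \ref{claimaverage} and letting $J\to\infty$ gives $\kappa(\alpha,\gamma)\leq c$.
\end{proof}

\subsection{The upper bound}
By the last two lemmas, $\{\omega<\alpha\}$ is empty when $\alpha<\alpha_d$, as was shown in \cite{FS}. For $\alpha\geq\alpha_d$ we prove that
\begin{equation}\label{upper}
\dim_H\{\omega<\alpha\}\leq d-\kappa(\alpha).
\end{equation}
Fix $c<\kappa(\alpha)$. Each point of this set has a chain with $\Lambda(T)>cT$ for infinitely many integers $T$.

Given $T$, record the triples $(i_k,\lfloor a_k\rfloor,\lfloor\min(b_k,T)\rfloor)$ for those $k$ with $2a_k<T$. By (II), all but at most $d$ of these $k$ have $b_k\leq T$. By \eqref{growth} there are $O(\log T)$ of them. So there are $e^{O(\log^2T)}$ possible records.

Fix a record and a coordinate $i$. We locate $x_i$ with increasing precision. Passing from an interval of length $e^{-t}$ to one of length $e^{-t'}$ always involves $O(e^{t'-t})$ choices. But if $i_k=i$, then passing from length $e^{-2a_k}$ to length $e^{-\min(a_k+b_k,T)}$ involves only $O(1)$ choices. This is because $x_i$ is within $e^{-a_k-b_k}$ of a rational with denominator $e^{a_k}$, and the rationals with denominator at most $e^{a_k+1}$ are $\gtrsim e^{-2a_k}$ apart. By (II), these ranges of scales do not overlap.

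The points with a given record are therefore covered by $e^{dT-\Lambda(T)+O(\log T)}$ cubes of side $e^{-T}$. So the points with $\Lambda(T)>cT$ are covered by $e^{(d-c)T+O(\log^2T)}$ such cubes. Summing over $T$ shows that the dimension is at most $d-c$, which proves \eqref{upper}. By continuity of $\kappa$, the same bound holds for $\{\omega\leq\alpha\}$.

\subsection{The lower bound}
Let $\alpha_d\leq\alpha<2$, and let $\gamma\in\Gamma(\alpha)$ attain the minimum in \eqref{kappa}. For $k$ beyond a large $k_0$, put
\[
i_k\equiv k\pmod d,\qquad a_k=(\alpha-\gamma)\gamma^{k-1}+k^2,\qquad b_k=\gamma^k+k^2.
\]
Then $b_k-a_k\to\infty$, $a_{k+d}-b_k\to\infty$, and $a_{k+1}+b_{k+1}=(\alpha+o(1))b_k$. Define $\Lambda$ as before. We claim that
\begin{equation}\label{lossbound}
\Lambda(T)\leq(\kappa(\alpha)+o(1))T.
\end{equation}
Omitting the terms $k^2$ changes $\Lambda(T)$ by $O(\log^3T)$. Without them, the right endpoints $a_k+b_k$ are the numbers $\alpha\gamma^{k-1}$. At these points, summing a geometric series gives $\Lambda(T)\leq\kappa(\alpha,\gamma)T$. Between consecutive ones, $\Lambda$ is convex. This proves \eqref{lossbound}.

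Let $\eta>0$ be a small absolute constant. A \emph{$k$-interval} is an interval
\[
J=\big[p/q+e^{-a_k-b_k},\ p/q+2e^{-a_k-b_k}\big],
\]
where $p/q$ is reduced and $\eta e^{a_k}\leq q\leq e^{a_k}$. For large $k$, distinct $k$-intervals are $\gtrsim e^{-2a_k}$ apart.

\begin{claim}
For large $k$, each $k$-interval $J$ contains $\gtrsim|J|e^{2a_{k+d}}$ of the $(k+d)$-intervals.
\end{claim}
\begin{proof}
Let $Q=e^{a_{k+d}}$. By Dirichlet's theorem, each $x\in J$ satisfies $|x-p'/q'|\leq1/(q'Q)$ for some reduced $p'/q'$ with $q'\leq Q$. Since $1/(qQ)=o(|J|)$, we have $p'/q'\neq p/q$. Therefore $1/(qq')\leq2|J|+1/(q'Q)$, which gives $q'\geq e^{b_k}/3$. In particular $|x-p'/q'|=o(|J|)$.

For $R\gtrsim e^{b_k}$ we have $R^2|J|\gtrsim1$. So there are $\lesssim R^2|J|$ such fractions with $R\leq q'<2R$, and they account for a subset of $J$ of measure $\lesssim R|J|/Q$. The fractions with $q'<\eta Q$ thus account for measure $O(\eta)|J|$, with an absolute constant. If $\eta$ is small, half of the middle third of $J$ lies within $1/(\eta Q^2)$ of fractions with $\eta Q\leq q'\leq Q$. There must be $\gtrsim|J|Q^2$ of these fractions, and their $(k+d)$-intervals lie in $J$.
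\end{proof}

In coordinate $i$, build a Cantor set from nested $k$-intervals with $i_k=i$. Let $\mu_i$ be the measure that divides the mass of each interval equally among its children. Let $\Lambda_i$ be the part of $\Lambda$ coming from the $k$ with $i_k=i$. By the claim and induction, a $k$-interval $J$ has mass at most $|J|\exp(\Lambda_i(a_k+b_k)+O(k))$.

If $a_k+b_k\leq T<a_{k+d}+b_{k+d}$, then an interval of length $e^{-T}$ meets $O(1)$ of the $k$-intervals and $O(1+e^{2a_{k+d}-T})$ of their children. Its mass is therefore at most $\exp(-T+\Lambda_i(T)+O(k))$. By \eqref{lossbound}, the product measure $\mu=\mu_1\times\cdots\times\mu_d$ gives each cube of side $e^{-T}$ mass at most
\[
\exp\big(-(d-\kappa(\alpha)-o(1))T\big).
\]
Hence $\mu$ vanishes on every set of dimension less than $d-\kappa(\alpha)$.

Let $\xx$ be in the support of $\mu$, and let $\|\xx-\rr\|=e^{-T}$ with $T$ large. Choose $k$ with $a_k+b_k<T\leq a_{k+1}+b_{k+1}$. The coordinate $x_{i_k}$ lies in the $k$-interval of some $p/q$. So $r_{i_k}$ differs from $p/q$, but is within $3e^{-a_k-b_k}$ of it. It follows that
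\[
\Hmax(\rr)\geq e^{b_k}/3,\qquad\text{while}\qquad T\leq(\alpha+o(1))b_k.
\]
The same argument shows that the coordinates of $\xx$ are irrational. Thus $\omega(\xx)\leq\alpha$.

Since $\kappa$ is strictly decreasing, \eqref{upper} shows that $\{\omega<\alpha\}$ is a countable union of sets of dimension less than $d-\kappa(\alpha)$. So $\omega=\alpha$ holds $\mu$-almost everywhere, and $\dim_H\{\omega=\alpha\}\geq d-\kappa(\alpha)$.

\subsection{Completion of the proof}
It remains to check the expansion at $\alpha=2$. Write $\alpha=2-\epsilon$ and $\gamma=1+g$. The first term of \eqref{kappa} equals
\[
\frac{2+2g+\epsilon/g+\epsilon}{2-\epsilon}\geq1+\sqrt{2\epsilon}.
\]
For small $\epsilon$, the choice $g=\sqrt{\epsilon/2}$ gives $\gamma\in\Gamma(\alpha)$, because $\gamma+\gamma^{1-d}=2-(d-2)g+O(g^2)$. With this choice the first term is $1+\sqrt{2\epsilon}+O(\epsilon)$. For $j<d-1$, the $j$th term of the sum is $(-(j-1)g+O(\epsilon))_+=O(\epsilon)$, and the other terms vanish. Hence $\kappa(\alpha)=1+\sqrt{2\epsilon}+O(\epsilon)$. \qed

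\section{Open questions}\label{secopen}

The proof of Theorem \ref{thmboxes}(i) uses nothing about the finite sets $P_q$ except Proposition \ref{propmoment}. It does use, in Claim \ref{claimrefine}, that they consist of points.

\begin{question}[Linear forms]
Does Theorem \ref{thmboxes} remain true when each coordinate $x_i$ is replaced by a vector, and rational points by rational hyperplanes?
\end{question}

\begin{question}[Other spectra]
Let $\Theta$ be increasing and homogeneous. Is the dimension spectrum of the exponent of irrationality of $H_\Theta$ always attained by patterns of excursions that are invariant under a dilation?
\end{question}

\begin{question}[Curves and fractals]
For which curves in $\R^d$, and which fractal measures, does the Lebesgue case of Theorem \ref{thmseries} persist for decreasing $\psi$? How do the sets $\{\omega=\alpha\}$ with $\alpha<2$ intersect them?
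\end{question}

\end{document}
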